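\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage{algorithm,algorithmic,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\cred}{cr}
\DeclareMathOperator{\exc}{ex}
\newcommand{\core}{\textsc{Core}\xspace}
\newcommand{\release}{\textsc{Release}\xspace}
\newcommand{\refine}{\textsc{Refine}\xspace}
\newcommand{\walk}{\textsc{Certified-Walk}\xspace}
\newcommand{\detalg}{\textsc{ConsistentGreedy}\xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Optimal Deterministic Approximation for\\ Dynamic Consistent Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

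\begin{document}
\maketitle

\begin{abstract}
A consistent algorithm for monotone submodular maximization keeps a valuable set of at most $k$ elements and changes only a constant number of them after each update. The best ratio that a deterministic algorithm can guarantee has been open since the model was introduced. For insertion-only streams it was known to lie between $0.3818$ and $1/2$, and the known algorithms that allow deletions are randomized. We show that the answer is $1/2$ in both settings. For every $\e>0$ we give a deterministic poly-time algorithm for fully dynamic streams that is a $(1/2-\e)$-approximation after every operation, and whose consistency depends only on $\e$. The main tool is a way of walking between two greedy solutions so that every set on the way is protected against arbitrary insertions. Our framework also shows that deletions do not lower the ratio achievable by randomized algorithms. The optimal fully dynamic ratios are $2-\sqrt2$ in polynomial time and $2/3$ without computational limits, where $1/2$ was the best known.
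\end{abstract}

\section{Introduction}

Submodular functions are a standard model for choosing a small and representative part of a dataset. When the data changes, the choice has to follow it, but a summary or a list of recommendations that is rewritten after every update is of little use. Consistent submodular maximization, introduced by D\"utting et al.~\cite{DFLNZ24}, asks how much value is lost if only a few elements may be replaced at a time.

For insertion-only streams, the answer is known for randomized algorithms \cite{DFLNSZ25,FZT26}. These algorithms, like the fully dynamic ones of \cite{DFLNSZ26}, move from one solution to the next inside short random windows, and promise nothing while they move. Any fixed time is unlikely to fall in a window, but every long run contains many windows. The guarantee also requires that the updates do not depend on the solutions shown to the user. This paper determines what can be guaranteed \emph{at all times and on every stream}.

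\paragraph{Problem Formulation.}
We use the fully dynamic model of \cite{DFLNSZ26} with a cardinality constraint $k$. A stream of operations inserts and deletes elements, on which a monotone submodular function $f$ is defined. A re-inserted element counts as a new copy. Let $X_t$ be the set of elements active after operation $t$, and let $\OPT_t$ be a most valuable subset of $X_t$ of size at most $k$. Without knowing the future, the algorithm outputs $\ALG_t\subseteq X_t$ with $|\ALG_t|\le k$. It is judged by two criteria.

-- \textbf{Approximation:} it is an \emph{$\alpha$-approximation} if $f(\ALG_t)\ge\alpha f(\OPT_t)$ for all $t$. For a randomized algorithm the stream is fixed in advance and the left side is replaced by its expectation.

-- \textbf{Consistency:} it is \emph{$C$-consistent} if $|\ALG_t\triangle\ALG_{t-1}|\le C$ for all $t$ and in every run.

\paragraph{Our Results.}
Our main result settles the deterministic problem.

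-- There is a deterministic poly-time $(1/2-\e)$-approximation for fully dynamic streams that is $(1/\e)^{O(1/\e)}$-consistent (Theorem~\ref{thm:det}).

No deterministic $o(k)$-consistent algorithm beats $1/2$, even for coverage functions, without deletions, and with unlimited computation \cite{DFLNZ24}. The best previous deterministic ratio was $0.3818-\e$, for insertions only \cite{DFLNZ24}. The gap between the two is recorded in \cite{DFLNSZ25} and was recently restated as an open problem, even for unlimited computation, by Balkanski et al.~\cite{BDFLNSZ26}. The theorem closes it. It also answers the question of \cite{DFLNSZ25} whether deterministic algorithms do better on coverage functions than on general submodular functions: they do not. With deletions, we know of no earlier deterministic constant-factor approximation with constant consistency.

The part of our algorithm that handles deletions is general, and gives a second result.

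-- Every $C$-consistent $\alpha$-approximation for insertion-only streams yields a randomized $(\alpha-\e)$-approximation for fully dynamic streams that is $O(\e^{-3}+C\e^{-2})$-consistent (Theorem~\ref{thm:rand}).

Together with \cite{DFLNSZ25,FZT26}, this determines the optimal fully dynamic ratio in all three regimes of Table~\ref{tab:results}. Two questions remain open. Our deterministic consistency is independent of $k$ and of the stream, but it is exponential in $1/\e$, and we do not know whether this is necessary. We also do not treat matroid constraints.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}lcccc@{}}
\toprule
 & Known, & Known, & This paper, & Upper bound,\\
 & insertions only & fully dynamic & fully dynamic & insertions only\\
\midrule
Deterministic & $0.3818$ \cite{DFLNZ24} & -- & $\mathbf{1/2}$ & $1/2$ \cite{DFLNZ24}\\
Randomized, poly-time & $2-\sqrt2$ \cite{FZT26} & $1/2$ \cite{DFLNSZ26} & $\mathbf{2-\sqrt2}$ & $2-\sqrt2$ \cite{FZT26}\\
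Randomized, unlimited & $2/3$ \cite{DFLNSZ25} & $1/2$ \cite{DFLNSZ26} & $\mathbf{2/3}$ & $2/3$ \cite{DFLNSZ25}\\
\bottomrule
\end{tabular}
\caption{Approximation ratios with constant consistency, up to an additive $\e$.}
\label{tab:results}
\end{table}

\paragraph{Technical Overview.}
A deterministic algorithm cannot hide its solution $S$. The adversary may insert one element that covers exactly what $S$ covers. The algorithm gains nothing from it, while the optimum jumps to about $f(S)+\max_{|O|\le k}f(O\mid S)$. To be a $1/2$-approximation, we therefore want $f(O\mid S)$ to be at most about $f(S)$ for every feasible $O$. We call such a set $S$ \emph{certified}. Greedy solutions are certified. The difficulty is to move from an outdated greedy solution to a fresh one through certified sets only.

Exchanging the elements directly does not work. Take the rows and the columns of a $k\times k$ grid, as in \cite{BDFLNSZ26}, and add $k$ disjoint sets of $k$ new points each. The rows form a greedy solution, and so do the columns. Halfway between them the solution covers $3k^2/4$ points and the extra sets would add $k^2$, so the adversary can force a ratio of $3/7$. A good transition must use elements that belong to neither endpoint. Moving to these elements and away from them raises the same problem again.

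We resolve this by refining a bad transition in rounds. The first walk empties the old greedy solution and then builds the new one. Its sets are too small, but their average value per element is at least the largest remaining marginal. Round $i$ pads every set of the current walk with elements of marginal above a threshold $\theta_i$, until the set is certified or no such element is left. The previous round has already dealt with marginals above $\theta_{i-1}\approx\theta_i$, so the padding consists of nearly greedy choices. When the underlying walk moves, the padding is rebuilt in small batches, and a batch leaves only after its replacement is in place. A round multiplies the length of the walk by $O(1/\e^2)$, but it only \emph{adds} two batches to the space that we need. After $O(1/\e)$ rounds every set is certified.

For deletions we set aside a \emph{core} of about $\e k$ elements and run greedy on the rest. For any $O(\e^2k)$ deletions, the deleted elements outside the core have small marginal value given the survivors of the core. Our analysis can then treat them as if they were still present.

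\paragraph{Related Work.}
Recomputing at checkpoints, keeping all recent insertions, and moving in a random window are ideas of \cite{DFLNSZ25}. That paper also observes that a local optimum is $1/2$-robust against insertions, which is the role of our certificate. The fully dynamic framework of \cite{DFLNSZ26} combines random windows with the deletion-robust sampling of Zhang et al.~\cite{ZTG22}. It gives ratio $1/2-\e$ in expectation with consistency $O(\e^{-2})$, and ratio $1/4-\e$ for matroids with consistency $O(\e^{-2}\log k)$.

Transitions through sets of high value have been studied before. Ohsaka and Matsuoka \cite{OM22} connect two sets using their greedy prefixes, which is close to our first walk. Balkanski et al.~\cite{BDFLNSZ26} and Aggarwal \cite{Agg26} build deterministic transitions for algorithms that see future insertions; the latter inserts batches that compensate for the removed elements. Without foresight, high value is not enough, since the marginal value of every other solution must stay small as well.

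Splitting a solution into a robust part and a greedy solution on the remaining elements goes back to Orlin et al.~\cite{OSU18} and Bogunovic et al.~\cite{BMSC17}. The analysis of our core uses the standard uncrossing of tight sets in a polymatroid \cite{Sch03}. Geometrically decreasing thresholds are familiar from Badanidiyuru and Vondr\'ak \cite{BV14}.

\section{Preliminaries}

We write $f(A\mid S)=f(A\cup S)-f(S)$ and $S+e=S\cup\{e\}$, and we assume $f(\emptyset)=0$. Since $f$ is monotone and submodular, $f(A\mid S)$ is nonnegative, non-increasing in $S$, and subadditive in $A$. The algorithm has a value oracle for sets of elements inserted so far. As in \cite{DFLNSZ26}, its internal sets may contain deleted elements. Operations are numbered from $1$, and $X_t=\emptyset$ for $t\le0$. The length $n$ of the stream need not be known.

Without loss of generality, $\e=1/q$ for an integer $q\ge20$. We fix a block length, a core size and a reduced budget:
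\[
d=\lfloor\e^2k\rfloor,\qquad h=(q+3)d,\qquad \kappa=k-7qd\ \ge\ (1-7\e)k .
\]
We assume $d\ge1$, so that $d\ge k/(2q^2)$. Smaller $k$ is handled in the proofs of the theorems.

A \emph{greedy solution} of a set $Y$ is a sequence $G$ of $\min\{\kappa,|Y|\}$ distinct elements of $Y$, each of largest marginal value given the previous ones \cite{NWF78}. By submodularity, every prefix $P$ of $G$ satisfies
\begin{equation}\label{eq:prefix}
f(P)\ge|P|\cdot f(e\mid P)\qquad\text{for all }e\in Y .
\end{equation}
Since either $|G|=\kappa$ or $G=Y$, it follows that
\begin{equation}\label{eq:greedy}
f(O\mid G)\le\tfrac k\kappa f(G)\qquad\text{for all }O\subseteq Y\text{ with }|O|\le k .
\end{equation}
A set $S$, not necessarily contained in $W$, is \emph{certified for $W$} if
\[
f(O\mid S)\le\frac{f(S)}{1-8\e}\qquad\text{for all }O\subseteq W\text{ with }|O|\le k .
\]
Supersets of certified sets are certified. By \eqref{eq:greedy}, a greedy solution of $Y$ is certified for $Y$.

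\section{A Fully-Dynamic Framework Based on Cores}
\label{sec:framework}

Both of our algorithms use the same framework. It has three components: the routine \core, a solution routine, and a transition routine. The last two are specified in Sections~\ref{sec:det} and~\ref{sec:rand}.

\paragraph{Core Routine.}
Given a set $V$, \core starts from $H=\emptyset$. While $|H|<\min\{h,|V|\}$, it adds to $H$ an element $z\in V\setminus H$ that maximizes
\[
\sigma_H(z)=\min_{U\subseteq H}\frac{f(U+z)}{|U|+1}.
\]
For example, if $H$ consists of $j-1$ duplicates of $z$, then $\sigma_H(z)=f(\{z\})/j$. So the core stores more copies of more valuable elements. The next lemma is proved in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:core}
\core is deterministic and runs in polynomial time. For every $D\subseteq V$ with $|D|<h$, its output $H$ satisfies
\[
f(D\setminus H\mid H\setminus D)\le\frac{|D|}{h-|D|}\,f(H\setminus D).
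\]
\end{lemma}

\paragraph{Solution and Transition Routines.}
The solution routine receives a set $Y$ and returns $G\subseteq Y$ with $|G|\le\kappa$. The transition routine receives two such pairs $(Y,G)$ and $(Y',G')$. It returns a sequence of subsets of $Y\cup Y'$ that leads from $G$ to $G'$ by adding or removing one element at a time. Each of these sets must have size at most $\kappa+4qd$.

\paragraph{The General Framework.}
For $j\ge0$, \emph{block $j$} consists of the times $jd+1,\dots,(j+1)d$. Just before it starts, we compute
\[
H_j=\text{\core}(X_{jd}),\qquad Y_j=X_{jd}\setminus H_j,\qquad G_j=\text{the output of the solution routine on }Y_j .
\]
For $j=-1$ all three sets are empty. We keep a \emph{temporary solution} $T_t$, which may contain deleted elements. During block $j$ it moves from $G_{j-1}\cup H_{j-1}$ to $G_j\cup H_j$ along the following \emph{schedule} of single-element changes.

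-- \textbf{Load.} Add the elements of $H_j$.

-- \textbf{Move.} Go through the sets $S\cup H_{j-1}\cup H_j$, where $S$ follows the transition from $G_{j-1}$ to $G_j$.

-- \textbf{Unload.} Remove the elements of $H_{j-1}\setminus(G_j\cup H_j)$.

Our two algorithms spread these changes over the block in different ways. Let $R_t$ be the set of elements inserted by the operations $t-2d+1,\dots,t$. The output is
\[
\ALG_t=X_t\cap(T_t\cup R_t).
\]

\begin{lemma}\label{lem:framework}
We always have $|\ALG_t|\le k$ and $|\ALG_t\triangle\ALG_{t-1}|\le|T_t\triangle T_{t-1}|+3$. Moreover, let $t$ be in block $j$, and let $a\in\{j-1,j\}$ be such that $H_a\subseteq T_t$. Then:
\begin{itemize}
\item[(i)] $X_t\setminus Y_a\subseteq\ALG_t$;
\item[(ii)] $f\big((Y_a\setminus X_t)\cup Z\mid\ALG_t\big)\le3\e f(\ALG_t)$ for every $Z\subseteq Y_a$ with $|Z|\le d$.
\end{itemize}
\end{lemma}

\begin{proof}
The size of the output is at most $\kappa+4qd+2h+2d=\kappa+(6q+8)d\le k$. One operation changes $X_t$ by one element and $R_t$ by at most two, which gives the second bound.

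Note that $0<t-ad\le2d$. An element of $X_t\setminus Y_a$ either lies in $H_a$, or was inserted after time $ad$ and lies in $R_t$. This proves (i).

For (ii), let $D=(X_{ad}\setminus X_t)\cup Z$, so that $|D|\le3d$. We have $D\setminus H_a=(Y_a\setminus X_t)\cup Z$ and $H_a\setminus D=H_a\cap X_t\subseteq\ALG_t$. By Lemma~\ref{lem:core},
\[
f(D\setminus H_a\mid\ALG_t)\le f(D\setminus H_a\mid H_a\setminus D)\le\frac{3d}{h-3d}f(H_a\setminus D)\le3\e f(\ALG_t).\qedhere
\]
\end{proof}

\section{Deterministic Algorithms}
\label{sec:det}

In this section we instantiate the framework to obtain \detalg. Its solution routine returns a greedy solution, and it spreads the schedule evenly over the $d$ times of the block. It remains to describe its transition routine, \walk.

Fix greedy solutions $G$ of $Y$ and $G'$ of $Y'$, and let $W=Y\cap Y'$. A \emph{walk} is a sequence of subsets of $Y\cup Y'$ in which each \emph{step} either adds at most $d$ elements or removes at most $d$ elements.

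\paragraph{Credit and Excess.}
Let $v$ be the value of a greedy solution of $W$. We use the thresholds
\[
\theta_i=(1-\e)^i\cdot\frac{2v}{\kappa},\qquad i=0,1,\dots,2q .
\]
For a set $S$, let $\mu(S)=\min\{\theta_0,\ \max_{e\in W}f(e\mid S)\}$ be the largest remaining marginal, capped at $\theta_0$. A maximum over the empty set is $0$. The \emph{credit} and the \emph{excess} of $S$ are
\[
\cred(S)=\max\big\{p\in\{0,\dots,\kappa\}:\ f(S)\ge(1-\e)\,p\,\mu(S)\big\},\qquad \exc(S)=|S|-\cred(S).
\]
The credit counts the slots that the value of $S$ pays for at the current marginal rate, and the excess counts the other slots that $S$ occupies. We want a walk whose sets have credit $\kappa$ and small excess. We approach this goal through a weaker property: $S$ is \emph{$i$-closed} if
\[
\cred(S)=\kappa\qquad\text{or}\qquad\mu(S)\le\theta_i .
\]
Every set is $0$-closed.

\paragraph{\release.}
This routine is called when the walk under construction is at an $i$-closed set $Q\cup N$, where $N$ is an ordered padding, and we want to shrink $Q$ to $Q'$. It first extends the padding until $Q\setminus Q'$ is no longer needed. Only then does it remove $Q\setminus Q'$.

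\begin{algorithm}[ht]
\caption{$\textsc{Release}_i(Q,Q',N)$}
\begin{algorithmic}[1]
\STATE $N'\gets N$
\WHILE{$Q'\cup N'$ is not $i$-closed}
\STATE Append to $N'$ an element $e\in W$ that maximizes $f(e\mid Q'\cup N')$
\ENDWHILE
\STATE Walk from $Q\cup N$ to $Q\cup N'$, taking the appended elements in order, $d$ per step (possibly fewer in the last step)
\STATE Step to $Q'\cup N'$ and \textbf{return} $N'$
\end{algorithmic}
\end{algorithm}

\paragraph{\refine.}
This routine turns a walk of $(i-1)$-closed sets into a walk of $i$-closed sets. It follows the given walk and carries a padding $K$. When the given walk removes elements, one call of \release suffices. When it adds elements, they may make $K$ redundant. We then release $K$ from its end, one batch at a time, and a new padding grows in its place.

\begin{algorithm}[ht]
\caption{$\textsc{Refine}_i(P_0,\dots,P_\ell)$}
\begin{algorithmic}[1]
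\STATE Start a new walk at $P_0$ and set $K\gets\emptyset$
\FOR{$b=1,\dots,\ell$}
\IF{$P_b\subseteq P_{b-1}$}
\STATE $K\gets\textsc{Release}_i(P_{b-1},P_b,K)$
\ELSE
\STATE Step to $P_b\cup K$ and set $N\gets\emptyset$
\WHILE{$K\ne\emptyset$}
\STATE $K'\gets K$ without its last $\min\{d,|K|\}$ elements
\STATE $N\gets\textsc{Release}_i(P_b\cup K,\,P_b\cup K',\,N)$ and $K\gets K'$
\ENDWHILE
\STATE $K\gets N$
\ENDIF
\ENDFOR
\STATE \textbf{return} the new walk
\end{algorithmic}
\end{algorithm}

\paragraph{\walk.}
The initial walk goes from $G$ to $\emptyset$ through prefixes of $G$, and then to $G'$ through prefixes of $G'$, using as few steps as possible. We apply $\textsc{Refine}_1,\dots,\textsc{Refine}_{2q}$ to it in this order. Finally, we split each step into single-element changes.

\subsection{Analysis of \detalg}

As $S$ grows, $f(S)$ cannot decrease and $\mu(S)$ cannot increase. Hence the credit is monotone. In particular, supersets of $i$-closed sets are $i$-closed, and
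\begin{equation}\label{eq:excess}
\exc(S\cup Z)\le\exc(S)+|Z|\qquad\text{for all }S,Z .
\end{equation}

Fix a round $i\ge1$. An element $e\in W$ is \emph{useful} for $S$ if $\cred(S)<\kappa$ and $f(e\mid S)>\theta_i$. A sequence $N=(e_1,\dots,e_m)$ is a \emph{chain over $P$} if each $e_s$ is useful for $P\cup\{e_1,\dots,e_{s-1}\}$. Its elements are then distinct and lie outside $P$. A \emph{completion} of $P$ is a chain $N$ over $P$ such that $P\cup N$ is $i$-closed.

\begin{claim}\label{cl:chain}
Let $N$ be a chain over $P$.
\begin{itemize}
\item[(i)] Every prefix of $N$ is a chain over every subset of $P$.
\item[(ii)] If $P\cup N$ is not $i$-closed, then an element $e\in W$ maximizing $f(e\mid P\cup N)$ is useful for $P\cup N$.
\item[(iii)] If $P$ is $(i-1)$-closed, then $|N|\le\kappa$ and $\exc(P\cup N)\le\exc(P)$.
\end{itemize}
\end{claim}

\begin{proof}
Passing to a subset cannot raise the credit or lower a marginal. So an element that is useful for a set is useful for its subsets, which gives (i). If $P\cup N$ is not $i$-closed, then its credit is below $\kappa$ and $\mu(P\cup N)>\theta_i$, which gives (ii).

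For (iii), let $S\supseteq P$ and let $e$ be useful for $S$. The set $S$ is $(i-1)$-closed and $\cred(S)<\kappa$, so $\mu(S)\le\theta_{i-1}$. Therefore $f(e\mid S)>\theta_i\ge(1-\e)\mu(S)$, and
\[
f(S+e)\ge(1-\e)\big(\cred(S)+1\big)\mu(S)\ge(1-\e)\big(\cred(S)+1\big)\mu(S+e).
\]
As $\cred(S)+1\le\kappa$, this shows $\cred(S+e)\ge\cred(S)+1$. Applying it along the chain gives $\kappa\ge\cred(P\cup N)\ge\cred(P)+|N|$, and both statements follow.
\end{proof}

\begin{claim}\label{cl:release}
Let $Q'\subseteq Q$ with $|Q\setminus Q'|\le d$, let $Q'$ be $(i-1)$-closed, and let $N$ be a completion of $Q$. Then \release returns a completion $N'$ of $Q'$ that extends $N$, and it makes at most $(|N'|-|N|)/d+2$ steps. Every set it visits is $i$-closed and has excess at most $\exc(Q')+d$.
\end{claim}

\begin{proof}
By Claim~\ref{cl:chain}(i), $N$ is a chain over $Q'$. By part (ii), the loop keeps $N'$ a chain over $Q'$, and by part (iii) it terminates. So $N'$ is a completion of $Q'$. The number of steps is $\lceil(|N'|-|N|)/d\rceil+1$.

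The last set, $Q'\cup N'$, is $i$-closed and has excess at most $\exc(Q')$. Every other set has the form $Q\cup N''$, where $N''$ is a prefix of $N'$ that contains $N$. It is $i$-closed because it contains $Q\cup N$. By \eqref{eq:excess} and Claim~\ref{cl:chain},
\[
\exc(Q\cup N'')\le\exc(Q'\cup N'')+d\le\exc(Q')+d.\qedhere
\]
\end{proof}

The next lemma is the heart of the proof. Let $L=2q^2$, and note that $\kappa/d\le L$.

\begin{lemma}\label{lem:refine}
Let $P_0,\dots,P_\ell$ be a walk of $(i-1)$-closed sets of excess at most $J$, with $\cred(P_0)=\cred(P_\ell)=\kappa$. In round $i$, \refine returns a walk from $P_0$ to $P_\ell$ with at most $4L\ell$ steps, whose sets are $i$-closed and have excess at most $J+2d$.
\end{lemma}

\begin{proof}
We show by induction that after iteration $b$, the sequence $K$ is a completion of $P_b$ and the new walk is at $P_b\cup K$. For $b=0$ this holds because $\cred(P_0)=\kappa$. Consider iteration $b$, write $P=P_{b-1}$ and $P'=P_b$, and let $K$ be the completion of $P$ with which the iteration starts.

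\medskip\noindent\textbf{Case 1: $P'\subseteq P$.}
Claim~\ref{cl:release} applies directly and gives a completion of $P'$. The sets visited are $i$-closed and have excess at most $J+d$. There are at most $\kappa/d+2\le4L$ steps.

\medskip\noindent\textbf{Case 2: $P\subsetneq P'$.}
Let $K=K_0,K_1,\dots,K_u=\emptyset$ be the prefixes of $K$ considered by the inner loop. Since $|K|\le\kappa$, we have $u\le L$. Put $Q_s=P'\cup K_s$. These sets are nested, consecutive ones differ in at most $d$ elements, and each is $(i-1)$-closed because it contains $P'$. As $K_s$ is a chain over $P$, inequality \eqref{eq:excess} and Claim~\ref{cl:chain}(iii) give
\[
\exc(Q_s)\le\exc(P\cup K_s)+d\le\exc(P)+d\le J+d .
\]
The first step leads to $Q_0$, which is $i$-closed because it contains $P\cup K$. So the empty sequence is a completion of $Q_0$. Now apply Claim~\ref{cl:release} to the pairs $(Q_{s-1},Q_s)$ for $s=1,\dots,u$. Each call extends a completion of $Q_{s-1}$ to a completion of $Q_s$, and visits only $i$-closed sets of excess at most $\exc(Q_s)+d\le J+2d$. We end with a completion $N$ of $Q_u=P'$. The sequence $N$ only grows during these calls, and its final length is at most $\kappa$. So there are at most $1+\kappa/d+2u\le4L$ steps in total.

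\medskip
After the last iteration, $K$ is a chain over $P_\ell$. No element is useful for a set of credit $\kappa$, so $K$ is empty and the new walk ends at $P_\ell$.
\end{proof}

\begin{lemma}\label{lem:closed}
Every $2q$-closed set $S$ is certified for $W$.
\end{lemma}

\begin{proof}
Let $G_W$ be the greedy solution of $W$ that defines $v$. We first show that $\cred(S)=\kappa$. Suppose not. Then $\mu(S)>0$, so $\theta_0>0$. Since $S$ is $2q$-closed and $(1-1/q)^{2q}<1/4$, we have $\mu(S)\le\theta_0/4=v/(2\kappa)$. In particular $\mu(S)$ is below its cap, so $f(e\mid S)\le\mu(S)$ for all $e\in W$. Hence
\[
v\le f(S)+f(G_W\mid S)\le f(S)+\kappa\mu(S)\le f(S)+v/2 .
\]
This gives $f(S)\ge v/2\ge\kappa\mu(S)$, so $\cred(S)=\kappa$, a contradiction.

Now let $O\subseteq W$ with $|O|\le k$. On the one hand, $f(O\mid S)\le k\max_{e\in W}f(e\mid S)$. On the other hand, \eqref{eq:greedy} gives
\[
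f(O\mid S)\le f(O)\le v+f(O\mid G_W)\le v+\tfrac k\kappa v\le k\theta_0 .
\]
Combining the two bounds with $\cred(S)=\kappa$,
\[
f(O\mid S)\le k\mu(S)\le\frac{k}{(1-\e)\kappa}f(S)\le\frac{f(S)}{1-8\e}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:walk}
\walk leads from $G$ to $G'$ with at most $(8q^2)^{2q+1}d$ single-element changes. Every set on the way is certified for $Y\cap Y'$ and has size at most $\kappa+4qd$.
\end{lemma}

\begin{proof}
The initial walk has at most $2L$ steps, and its sets are $0$-closed. Since $W$ is contained in both $Y$ and $Y'$, inequality \eqref{eq:prefix} gives $\cred(P)\ge|P|$ for each prefix $P$ of $G$ or $G'$. So all these sets have excess at most $0$. Moreover $\cred(G)=\kappa$: either $|G|=\kappa$, or $G=Y\supseteq W$ and $\mu(G)=0$. The same holds for $G'$.

Apply Lemma~\ref{lem:refine} for $i=1,\dots,2q$. We obtain a walk from $G$ to $G'$ with at most $2L(4L)^{2q}\le(8q^2)^{2q+1}$ steps, whose sets are $2q$-closed and have excess at most $4qd$. They are certified by Lemma~\ref{lem:closed}, and their size is $\cred(S)+\exc(S)\le\kappa+4qd$. When a step is split into single-element changes, each intermediate set contains the smaller endpoint of the step and is contained in the larger one. So it is certified and obeys the same size bound.
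\end{proof}

\begin{theorem}\label{thm:det}
\detalg is deterministic and $(1/\e)^{O(1/\e)}$-consistent. On every stream of insertions and deletions, it satisfies $f(\ALG_t)\ge(\frac12-5\e)f(\OPT_t)$ at every time $t$.
\end{theorem}

\begin{proof}
If $d=0$, then $k<q^2$. In this case we run greedy with budget $k$ after each operation. This is a $(1-1/e)$-approximation \cite{NWF78} and makes at most $2q^2$ changes. Assume from now on that $d\ge1$.

By Lemma~\ref{lem:walk}, \walk is a valid transition routine, and the schedule of a block has at most $2h+(8q^2)^{2q+1}d$ changes. They are spread over $d$ times. By Lemma~\ref{lem:framework}, the output is feasible and the consistency is at most $(8q^2)^{2q+1}+2q+9$.

Consider a time $t$ in block $j$. There are indices $a,b\in\{j-1,j\}$ and a set $S\subseteq Y_a\cup Y_b$ such that
\[
S\cup H_a\cup H_b\subseteq T_t\qquad\text{and}\qquad S\text{ is certified for }Y_a\cap Y_b .
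\]
Indeed, while loading we take $a=b=j-1$ and $S=G_{j-1}$. While unloading we take $a=b=j$ and $S=G_j$. While moving we take $a=j-1$, $b=j$ and the current set of the transition, which is certified by Lemma~\ref{lem:walk}.

Let $A=\ALG_t\cup S$. The elements of $S$ missing from $\ALG_t$ have been deleted, so they lie in $(Y_a\setminus X_t)\cup(Y_b\setminus X_t)$. Lemma~\ref{lem:framework}(ii), applied to $a$ and to $b$ with $Z=\emptyset$, gives
\[
f(A)\le(1+6\e)f(\ALG_t).
\]
Let $O=\OPT_t\cap Y_a\cap Y_b$. By Lemma~\ref{lem:framework}(i), all other elements of $\OPT_t$ lie in $\ALG_t$. Therefore
\[
f(\OPT_t)\le f(A)+f(O\mid A)\le f(A)+f(O\mid S)\le f(A)+\frac{f(S)}{1-8\e}\le\frac{2-8\e}{1-8\e}\,f(A).
\]
Since $(2-8\e)(1+6\e)\le2(1+2\e)$, we conclude that
\[
f(\ALG_t)\ge\frac{1-8\e}{2(1+2\e)}f(\OPT_t)\ge\left(\tfrac12-5\e\right)f(\OPT_t).\qedhere
\]
\end{proof}

The theorem holds for every stream, so it also holds when the adversary chooses each operation after seeing the current solution. Against such an adversary the ratio $1/2$ is optimal even for randomized algorithms; see Appendix~\ref{app:missing}.

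\paragraph{Update time.}
All queries are made between blocks. Greedy takes $O(nk)$ queries. Testing whether a set is $i$-closed and finding an element of largest marginal take $O(n)$ queries. Each step of each of the $2q$ refined walks therefore costs $O(nd)$ queries, and \walk makes $(1/\e)^{O(1/\e)}nk$ queries in total. \core takes time $n\cdot\mathrm{poly}(k)$. So the worst-case update time is $(1/\e)^{O(1/\e)}\cdot n\cdot\mathrm{poly}(k)$, where the degree of the polynomial does not depend on $\e$.

\section{Randomized Algorithms}
\label{sec:rand}

Let $\cA$ be an algorithm for insertion-only streams that is a $C$-consistent $\alpha$-approximation for every budget and every monotone submodular function. As usual, it queries only elements that have arrived. We use it in the framework as a black box.

The solution routine feeds the elements of $Y$ in a fixed order to a fresh copy of $\cA$ with budget $\kappa$, and returns the last solution. The transition routine removes the elements of $G$ and then adds those of $G'$. Following \cite{DFLNSZ25}, we fix $q$ disjoint windows of $\lfloor d/q\rfloor$ consecutive times in each block. We choose one of them uniformly, independently of everything else, and spread the whole schedule evenly over it.

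\begin{theorem}\label{thm:rand}
This algorithm is an $(\alpha-12\e)$-approximation for fully dynamic streams and is $O(\e^{-3}+C\e^{-2})$-consistent.
\end{theorem}

\begin{proof}
If $d<\max\{C,q\}$, then $k=O(q^3+Cq^2)$. In this case we instead run $\cA$ on $X_t$ with budget $k$ after each operation, and make at most $2k$ changes. Assume from now on that $d\ge\max\{C,q\}$. The schedule has at most $2h+2\kappa\le2k$ changes, and a window has at least $k/(4q^3)$ times. By Lemma~\ref{lem:framework}, the consistency is at most $8q^3+3$.

Fix a time $t$ in block $j$. With probability at least $1-\e$ it lies outside the chosen window. Condition on such a window. Then $T_t=G_a\cup H_a$ for a fixed $a\in\{j-1,j\}$, and the distribution of $G_a$ is unaffected. The sets $Y_a$ and $B=X_t\setminus Y_a$ are determined by the stream, and $B\subseteq\ALG_t$ by Lemma~\ref{lem:framework}(i).

For the analysis only, merge $B$ into a single new element $z$. That is, for $S\subseteq Y_a$ let $g(S)=f(S)$ and $g(S+z)=f(S\cup B)$. The function $g$ is monotone and submodular on $Y_a+z$. Consider the set formed by $z$ and a uniformly random subset of $\kappa-1$ elements of $\OPT_t\cap Y_a$, or all of them if there are fewer. By submodularity, its expected value under $g$ is at least $\frac{\kappa-1}{k}f(\OPT_t)$. So the optimum of $g$ with budget $\kappa$ is at least $(1-8\e)f(\OPT_t)$.

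The run of $\cA$ that produced $G_a$ is also a run on $g$. Continue it by inserting $z$. By consistency, the new solution is contained in $G_a\cup Z\cup\{z\}$ for a random set $Z\subseteq Y_a$ with $|Z|\le C\le d$. The guarantee of $\cA$ gives
\[
\E{f(G_a\cup Z\cup B)}\ge\alpha(1-8\e)f(\OPT_t).
\]
In every run, $G_a\cup Z\cup B\subseteq\ALG_t\cup(Y_a\setminus X_t)\cup Z$. By Lemma~\ref{lem:framework}(ii), the value of this set is at most $(1+3\e)f(\ALG_t)$. Removing the conditioning,
\[
\E{f(\ALG_t)}\ge\frac{(1-\e)(1-8\e)}{1+3\e}\,\alpha f(\OPT_t)\ge(\alpha-12\e)f(\OPT_t).\qedhere
\]
\end{proof}

For insertion-only streams, Fu et al.~\cite{FZT26} give a poly-time $(2-\sqrt2-\e)$-approximation, and D\"utting et al.~\cite{DFLNSZ25} give a $(2/3-\e)$-approximation with unlimited computation. Both are $O(\e^{-2})$-consistent. The same papers prove that, with constant consistency, no larger constant is possible with polynomially many queries and with unlimited queries, respectively. These upper bounds apply to fully dynamic streams as well.

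\begin{corollary}
For fully dynamic streams there are randomized $O(\e^{-4})$-consistent algorithms with ratio $2-\sqrt2-\e$ in polynomial time, and with ratio $2/3-\e$ without computational limits. Both constants are optimal.
\end{corollary}

\paragraph{Update time.}
Each block needs one call of \core and one run of $\cA$ on at most $n$ elements. So the update time is polynomial whenever that of $\cA$ is.

\appendix
\section{Missing Proofs}
\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
If $|V|\le h$, then $H=V$ and $D\setminus H=\emptyset$, so the inequality is trivial. Assume $|V|>h$. Let $z_1,\dots,z_h$ be the chosen elements, and let $\lambda_s$ be the score $\sigma$ of $z_s$ when it is chosen. Scores cannot increase as $H$ grows, so $\lambda_1\ge\dots\ge\lambda_h\ge0$. Put $\lambda=\lambda_h$, and consider the submodular function $\phi(U)=f(U)-\lambda|U|$. It has two properties.
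\begin{itemize}
\item[(a)] $\phi(U)\ge0$ for all $U\subseteq H$. This is clear for $U=\emptyset$. Otherwise let $z_s$ be the last element of $U$. By the definition of its score, $f(U)/|U|\ge\lambda_s\ge\lambda$.
\item[(b)] For each $z\in V\setminus H$ there is $U_z\subseteq H$ with $\phi(U_z+z)\le0$. Indeed, the score of $z$ was at most $\lambda$ when $z_h$ was chosen.
\end{itemize}
Let $Z=D\setminus H$ and $U=\bigcup_{z\in Z}U_z$. We claim that $\phi(U\cup Z)\le0$. Add the sets $U_z+z$ one at a time, starting from $\emptyset$. If $B$ is the union so far and $z$ is the next element, then $z\notin B$, so $B\cap(U_z+z)\subseteq H$. By submodularity, (a) and (b),
\[
\phi\big(B\cup(U_z+z)\big)\le\phi(B)+\phi(U_z+z)-\phi\big(B\cap(U_z+z)\big)\le\phi(B).
\]
This proves the claim. Using it and (a),
\[
f(Z\mid H\setminus D)\le f(Z\mid U\setminus D)\le f(U\cup Z)-f(U\setminus D)\le\lambda\big(|U|+|Z|-|U\setminus D|\big)\le\lambda|D| .
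\]
By (a) again, $f(H\setminus D)\ge\lambda(h-|D|)$. The two inequalities give the stated bound.

It remains to compute $\sigma_H(z)$, which we do by the discrete Newton method. Start with $U_0=H$. Given $U_s$, let $n_s=|U_s|+1$ and $\rho_s=f(U_s+z)/n_s$. Let $U_{s+1}$ minimize $f(U+z)-\rho_s(|U|+1)$ over $U\subseteq H$. This is a submodular minimization problem on at most $h$ elements, and can be solved in deterministic strongly polynomial time \cite[Chapter~45]{Sch03}. If the minimum is $0$, then $\sigma_H(z)=\rho_s$ and we stop. Otherwise $\rho_{s+1}<\rho_s$. If we stop at neither $s$ nor $s+1$, the optimality of $U_{s+1}$ gives
\[
(\rho_s-\rho_{s+1})\,n_{s+1}\ge(\rho_s-\rho_{s+2})\,n_{s+2}>(\rho_s-\rho_{s+1})\,n_{s+2},
\]
so $n_{s+2}<n_{s+1}$. Hence $O(h)$ minimizations suffice for one score, and \core computes at most $h|V|$ scores.
\end{proof}

\paragraph{Optimality of the ratio $1/2$.}
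For completeness we recall the upper bound of \cite{DFLNZ24}; see also the perfect-alignment example in \cite{DFLNSZ25}. Consider a coverage function on $2k$ points, and insert the $2k$ singletons. The current solution covers at most $k$ points. Now insert one set of exactly $k$ points that contains all of them. The optimum becomes $2k-1$. A $C$-consistent algorithm can add at most $C$ singletons, so it covers at most $k+C$ points. Its ratio is at most $(k+C)/(2k-1)$, which tends to $1/2$ when $C=o(k)$. The argument only needs to know the current solution. It therefore applies to deterministic algorithms, and also to randomized ones if the adversary sees their output.

\end{document}
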